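# Square and $2^\lambda=\lambda^+$ yield a uniformly coherent $\lambda^+$-Souslin tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every uncountable cardinal $\lambda$, we prove that $\square(\lambda^+)$ and $2^\lambda=\lambda^+$ imply the existence of a $\lambda^+$-Souslin tree. This answers a question of Rinot. The tree can be taken to be uniformly coherent, with no reflection hypothesis. For this we show that, at every regular $\kappa\ge\aleph_2$ satisfying $\diamondsuit(\kappa)$, the principle $\boxtimes^-(\kappa)$ implies its simultaneous-hitting version on any prescribed stationary set.

## 1. Introduction

### Definitions

Throughout, $\kappa$ is a regular uncountable cardinal, $\mathrm{Lim}$ is the set of nonzero limit ordinals below $\kappa$, and $E^\kappa_\theta=\{\alpha<\kappa:\operatorname{cf}\alpha=\theta\}$. For a set of ordinals $C$, let $\operatorname{acc}(C)=\{\gamma\in C:\sup(C\cap\gamma)=\gamma>0\}$ and $\operatorname{nacc}(C)=C\setminus\operatorname{acc}(C)$.

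A *coherent system* is a sequence $\langle\mathcal C_\alpha:\alpha\in\mathrm{Lim}\rangle$ such that:

- $\mathcal C_\alpha$ is a nonempty family of fewer than $\kappa$ clubs in $\alpha$;
- $C\cap\gamma\in\mathcal C_\gamma$ whenever $C\in\mathcal C_\alpha$ and $\gamma\in\operatorname{acc}(C)$.

If each $\mathcal C_\alpha$ is a singleton $\{C_\alpha\}$, we call $\vec C=\langle C_\alpha:\alpha\in\mathrm{Lim}\rangle$ a *coherent sequence*. A *thread* is a club $C\subseteq\kappa$ with $C\cap\gamma\in\mathcal C_\gamma$ for all $\gamma\in\operatorname{acc}(C)$.

The principle $\square(\kappa)$ asserts that there is a coherent sequence with no thread. The principle $\square(\kappa,{<}\mu)$ asserts that there is a coherent system with no thread and with $|\mathcal C_\alpha|<\mu$ for all $\alpha$.

We use two instances of the proxy principle of Brodsky and Rinot [1, 2, 5]. Let $S\subseteq\kappa$ be stationary.

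- $\boxtimes^-(S)$: there is a coherent sequence such that, for every cofinal $A\subseteq\kappa$, stationarily many $\alpha\in S$ satisfy $\sup(\operatorname{nacc}(C_\alpha)\cap A)=\alpha$.
- $\mathsf P(S)$: there is a coherent sequence such that, for every sequence $\langle A_i:i<\kappa\rangle$ of cofinal subsets of $\kappa$, stationarily many $\alpha\in S$ have the following property. For all $i<\alpha$ and $n<\omega$, there are cofinally many $\epsilon\in C_\alpha$ such that the next $n$ elements of $C_\alpha$ after $\epsilon$ lie in $A_i$.

Thus $\mathsf P(S)$ is $\mathrm P^-(\kappa,2,\sqsubseteq,\kappa,\{S\},2,n)$ for all finite $n$ at once.

A *$\kappa$-Souslin tree* is a tree of height $\kappa$ with no chain or antichain of size $\kappa$. A downward closed tree of sequences is *uniformly coherent* if any two nodes on the same level differ in finitely many places, and replacing an initial segment of a node by another node of that length always gives a node.

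### Previous results

Jensen's work [7] gives a $\lambda^+$-Souslin tree from GCH and $\square_\lambda$, for uncountable $\lambda$. Rinot obtained a $\lambda^+$-Souslin tree from $\square(\lambda^+)$ and $2^\lambda=\lambda^+$ under additional hypotheses, notably each of the following:

- $\lambda^{\aleph_0}=\lambda$ or $\lambda\ge\beth_\omega$ [13];
- $\mathfrak b\le\lambda<\aleph_\omega$ [15, Theorem A];
- $2^\theta\le\lambda<\theta^{+\theta}$ for some regular $\theta$, where $2^\theta$ may be replaced by a certain meeting number [15];
- Shelah's Strong Hypothesis and $\lambda>2^{\aleph_1}$ [15].

These proofs need the ideal $J_\omega[\lambda^+]$ to contain a stationary set. For $\lambda=\aleph_1$ this is equivalent to $\mathfrak b=\aleph_1$ [15, Theorem B]. Rinot asked whether $\square(\aleph_2)$ and $2^{\aleph_1}=\aleph_2$ are consistent with the nonexistence of $\aleph_2$-Souslin trees [15, Question 6.2].

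To obtain a uniformly coherent tree, [15] also assumes stationary reflection, using a theorem of Lambie-Hanson and Rinot [10]. For singular $\lambda$, such a tree follows from $\square_\lambda$ and $2^\lambda=\lambda^+$ [1]. For wider systems, Rinot [14] obtained a Souslin tree from the hypotheses of Theorem B below together with $\lambda^{<\lambda}=\lambda$.

### New results

**Theorem A.** *Let $\lambda$ be any uncountable cardinal. If $\square(\lambda^+)$ holds and $2^\lambda=\lambda^+$, then there is a uniformly coherent $\lambda^+$-Souslin tree, and $\mathsf P(S)$ holds for every stationary $S\subseteq\lambda^+$.*

This removes three hypotheses from [15, Theorem A]: the bound on $\mathfrak b$, the restriction to $\lambda<\aleph_\omega$, and stationary reflection. It answers Rinot's question negatively. To my knowledge, for regular $\lambda$ the uniformly coherent tree is new even under GCH and $\square_\lambda$. The restriction to uncountable $\lambda$ is necessary, since $\square(\aleph_1)$ holds in ZFC and Jensen proved CH consistent with Souslin's Hypothesis [6].

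Theorem A follows from two more general results.

**Theorem B.** *Let $\lambda$ be uncountable and $\kappa=\lambda^+=2^\lambda$. Suppose that $\langle\mathcal C_\alpha:\alpha\in\mathrm{Lim}\rangle$ is a coherent system with no thread, and that*
$$S\subseteq\{\alpha\in\mathrm{Lim}:\operatorname{cf}\alpha\ne\operatorname{cf}\lambda,\ |\mathcal C_\alpha|<\operatorname{cf}\lambda\}$$
*is stationary. Then there is a coherent system $\langle\mathcal C^*_\alpha:\alpha\in\mathrm{Lim}\rangle$ with $|\mathcal C^*_\alpha|\le|\mathcal C_\alpha|$ such that, for every cofinal $A\subseteq\kappa$, stationarily many $\alpha\in S$ satisfy*
$$\sup(\operatorname{nacc}(C)\cap A)=\alpha\quad\text{for all }C\in\mathcal C^*_\alpha.$$
*Consequently there is a $\kappa$-Souslin tree. In particular, $\square(\lambda^+,{<}\operatorname{cf}\lambda)$ and $2^\lambda=\lambda^+$ imply that there is a $\lambda^+$-Souslin tree.*

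**Theorem C.** *Let $\kappa\ge\aleph_2$ be regular, possibly inaccessible. If $\diamondsuit(\kappa)$ and $\boxtimes^-(\kappa)$ hold, then $\mathsf P(S)$ holds for every stationary $S\subseteq\kappa$, and there is a uniformly coherent $\kappa$-Souslin tree.*

If $\square(\kappa)$ fails, then $\kappa$ is weakly compact in $L$ [17]. Conversely, a weakly compact cardinal gives a model of $2^{\aleph_1}=\aleph_2$ with no $\aleph_2$-Aronszajn trees [11]. So Theorem A has the following consequence.

**Corollary D.** *If $\lambda$ is uncountable, $2^\lambda=\lambda^+$, and there is no uniformly coherent $\lambda^+$-Souslin tree, then $\lambda^+$ is weakly compact in $L$. The statement "$2^{\aleph_1}=\aleph_2$ and there is no $\aleph_2$-Souslin tree" is equiconsistent with the existence of a weakly compact cardinal.*

### Tools

The proofs of Theorems A–C quote three results.

**Fact 1** (Shelah [16]). If $\lambda$ is uncountable and $2^\lambda=\lambda^+$, then $\diamondsuit(\lambda^+)$ holds.

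**Fact 2** (Kurepa; see [8, Proposition 7.9]). If $\mu<\kappa$, then every tree of height $\kappa$ whose levels have size less than $\mu$ has a cofinal branch.

**Fact 3** (Brodsky–Rinot [4, Proposition 2.2]). Assume $\diamondsuit(\kappa)$. Suppose there is a coherent system such that, for every cofinal $A\subseteq\kappa$, stationarily many $\alpha$ satisfy $\sup(\operatorname{nacc}(C)\cap A)=\alpha$ for all $C\in\mathcal C_\alpha$. Then there is a $\kappa$-Souslin tree.

A *gap* of a closed set $C$ is a pair $\langle\epsilon,\beta\rangle$ of consecutive elements of $C$. An *insertion rule* adds to each gap $\langle\epsilon,\beta\rangle$ finitely many ordinals strictly between $\epsilon$ and $\beta$, depending only on $C\cap(\beta+1)$. This is a simple kind of postprocessing in the sense of [3].

If $C$ is a club in $\alpha$, then so is the resulting set $C^*$. Moreover, $\operatorname{acc}(C^*)=\operatorname{acc}(C)$, and $(C\cap\gamma)^*=C^*\cap\gamma$ for $\gamma\in\operatorname{acc}(C)$. So insertion rules preserve coherence, and every inserted point lies in $\operatorname{nacc}(C^*)$.

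## 2. Proof of Theorem B

Assume the hypotheses of Theorem B throughout this section. The first lemma is essentially known; see [3] and the proof of [14, Lemma 2.2].

**Lemma 2.1.** *For every club $E\subseteq\kappa$, there are club many $\alpha$ such that $(E\cap\alpha)\setminus C$ is cofinal in $\alpha$ for every $C\in\mathcal C_\alpha$.*

*Proof.* Otherwise, by Fodor's lemma, there is a final segment $E'$ of $E$ such that, for unboundedly many $\alpha$, some $C\in\mathcal C_\alpha$ includes $E'\cap\alpha$. For $\gamma\in S\cap\operatorname{acc}(E')$, let
$$L_\gamma=\{C\in\mathcal C_\gamma:E'\cap\gamma\subseteq C\}.$$
By coherence, these sets are nonempty and form the levels of a tree of height $\kappa$ under end-extension. Each has size less than $\operatorname{cf}\lambda$. By Fact 2 the tree has a cofinal branch. The union of that branch is a thread, a contradiction. ∎

The next argument is modelled on the iteration of counterexamples in Shelah's proof of Fact 1. At each gap we predict using the first candidate that has not yet been refuted, and we count the mistakes.

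**Lemma 2.2.** *There is a function $F$ from $\{\langle\epsilon,\beta\rangle:\epsilon<\beta<\kappa\}$ to $\kappa$ with the following property. For every $g:\kappa\to\kappa$, there are stationarily many $\alpha\in S$ such that every $C\in\mathcal C_\alpha$ has cofinally many gaps $\langle\epsilon,\beta\rangle$ with*
$$F(\epsilon,\beta)=g(\epsilon)<\beta.$$

*Proof.* Since $\kappa^\lambda=\kappa$, we may enumerate ${}^\lambda\kappa$ as $\{x_\xi:\xi<\kappa\}$. For $0<\beta<\kappa$, list $\{x_\xi:\xi<\beta\}$ as $\langle x^\beta_j:j<\lambda\rangle$, allowing repetitions.

Suppose the lemma fails. We define $F_\tau$, $g_\tau$ and $E_\tau$ by recursion on $\tau<\lambda$. For $p=\langle\epsilon,\beta\rangle$, let $j_\tau(p)$ be the least $j<\lambda$ such that
$$x^\beta_j(\sigma)=g_\sigma(\epsilon)\quad\text{for all }\sigma<\tau,$$
and put $F_\tau(p)=x^\beta_{j_\tau(p)}(\tau)$. If there is no such $j$, put $F_\tau(p)=0$. Since $F_\tau$ does not satisfy the lemma, we may choose $g_\tau:\kappa\to\kappa$ and a club $E_\tau$ such that:

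$(*)_\tau$ For every $\alpha\in S\cap E_\tau$, some $C\in\mathcal C_\alpha$ has only boundedly many gaps $\langle\epsilon,\beta\rangle$ with $F_\tau(\epsilon,\beta)=g_\tau(\epsilon)<\beta$.

After the recursion, let $y_\epsilon=\langle g_\tau(\epsilon):\tau<\lambda\rangle$ for $\epsilon<\kappa$. Let $E$ be the club of all $\eta\in\bigcap_{\tau<\lambda}E_\tau$ such that, for every $\epsilon<\eta$,
$$y_\epsilon\in\{x_\xi:\xi<\eta\}\quad\text{and}\quad\operatorname{ran}(y_\epsilon)\subseteq\eta.$$

Call $p=\langle\epsilon,\beta\rangle$ *long* if $\epsilon<\eta<\beta$ for some $\eta\in E$. For long $p$, we have $g_\tau(\epsilon)<\beta$ for all $\tau$, and we may fix $k(p)<\lambda$ with $x^\beta_{k(p)}=y_\epsilon$. Let
$$\operatorname{Err}(p)=\{\tau<\lambda:F_\tau(p)\ne g_\tau(\epsilon)\}.$$
We claim that
$$|\operatorname{Err}(p)|\le|k(p)|.\tag{1}$$
Indeed, $j_\tau(p)$ is defined for every $\tau$, is at most $k(p)$, and is nondecreasing in $\tau$. If $\tau\in\operatorname{Err}(p)$, then $j_\tau(p)$ does not qualify at stage $\tau+1$, so $j_\tau(p)<j_{\tau+1}(p)$. Hence $\tau\mapsto j_\tau(p)$ injects $\operatorname{Err}(p)$ into $k(p)$.

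By Lemma 2.1, choose $\alpha\in S\cap E$ such that $(E\cap\alpha)\setminus C$ is cofinal in $\alpha$ for all $C\in\mathcal C_\alpha$. Put $\nu=\operatorname{cf}\alpha$. Since $\nu$ is regular, $\nu\le\lambda$ and $\nu\neq\operatorname{cf}\lambda$, we have $\nu<\lambda$.

Each $C\in\mathcal C_\alpha$ has an increasing cofinal $\nu$-sequence of long gaps. Since $\nu\ne\operatorname{cf}\lambda$, the function $k$ is bounded below $\lambda$ on a cofinal subsequence $P_C$. By (1), the set
$$R_C=\bigcup_{p\in P_C}\operatorname{Err}(p)$$
has size less than $\lambda$. As $|\mathcal C_\alpha|<\operatorname{cf}\lambda$, there is $\tau<\lambda$ outside $\bigcup_{C\in\mathcal C_\alpha}R_C$.

For every $C\in\mathcal C_\alpha$ and every $\langle\epsilon,\beta\rangle\in P_C$, we now have $F_\tau(\epsilon,\beta)=g_\tau(\epsilon)<\beta$. This contradicts $(*)_\tau$. ∎

*Proof of Theorem B.* Take $F$ from Lemma 2.2. Insert $F(\epsilon,\beta)$ into the gap $\langle\epsilon,\beta\rangle$ whenever $\epsilon<F(\epsilon,\beta)<\beta$, and let $\mathcal C^*_\alpha=\{C^*:C\in\mathcal C_\alpha\}$.

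Given a cofinal $A\subseteq\kappa$, apply Lemma 2.2 to $g(\epsilon)=\min(A\setminus(\epsilon+1))$. At every gap with $F(\epsilon,\beta)=g(\epsilon)<\beta$, a point of $A$ was inserted. This gives the required hitting property. The Souslin tree exists by Facts 1 and 3.

For the last assertion, take $S=E^\kappa_\nu$ with $\nu\in\{\aleph_0,\aleph_1\}\setminus\{\operatorname{cf}\lambda\}$. ∎

## 3. Enlarging a coherent sequence

To prove Theorem C, we must move hits from one stationary set to another and increase their number. The following lemma adapts the construction of indexed squares by Lambie-Hanson and Lücke [9]. Here each of the $\theta$ sequences is defined on all of $\mathrm{Lim}$, and clause (b) protects prescribed non-accumulation points.

**Lemma 3.1.** *Let $\theta<\kappa$ be an infinite regular cardinal and $\vec D$ a coherent sequence. Let $h_\alpha:\operatorname{nacc}(D_\alpha)\to\theta$, for $\alpha\in\mathrm{Lim}$, be functions such that $h_\gamma\subseteq h_\alpha$ whenever $\gamma\in\operatorname{acc}(D_\alpha)$. Then there are coherent sequences $\vec C^i$, for $i<\theta$, such that for every $\alpha\in\mathrm{Lim}$:*

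(a) *$\operatorname{acc}(D_\alpha)\subseteq\operatorname{acc}(C^i_\alpha)$ for all $i<\theta$;*

(b) *if $\beta\in\operatorname{nacc}(D_\alpha)$ and $i\le h_\alpha(\beta)$, then $\beta\in\operatorname{nacc}(C^i_\alpha)$;*

(c) *if $\gamma\in\mathrm{Lim}\cap\alpha$, then $\gamma\in\operatorname{acc}(C^i_\alpha)$ for all sufficiently large $i<\theta$.*

*Proof.* Put $C^i_0=\emptyset$. For $\gamma\le\gamma'$ in $\mathrm{Lim}\cup\{0\}$, write $\gamma\trianglelefteq_i\gamma'$ if $C^i_\gamma=C^i_{\gamma'}\cap\gamma$. This relation is transitive. We define $\langle C^i_\alpha:i<\theta\rangle$ by recursion on $\alpha\in\mathrm{Lim}$, maintaining coherence and (a)–(c).

*Case 1: $\operatorname{acc}(D_\alpha)$ is cofinal in $\alpha$.* If $\gamma<\gamma'$ are in $\operatorname{acc}(D_\alpha)$, then $\gamma\in\operatorname{acc}(D_{\gamma'})$. So $\gamma\trianglelefteq_i\gamma'$ for all $i$, by (a) and coherence. Put
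$$C^i_\alpha=\bigcup\{C^i_\gamma:\gamma\in\operatorname{acc}(D_\alpha)\}.$$
This is a club in $\alpha$ that end-extends each term of the union. Coherence and (a)–(c) are inherited from these terms.

*Case 2: otherwise.* Let $\alpha_0=\max\operatorname{acc}(D_\alpha)$, or $\alpha_0=0$ if this set is empty. Then $D_\alpha\setminus\alpha_0$ has order type $\omega$, so $\operatorname{cf}\alpha=\omega$. Choose $\alpha_0\le\alpha_1\le\cdots$ in $(\mathrm{Lim}\cup\{0\})\cap\alpha$ such that every limit ordinal below $\alpha$ is at most some $\alpha_n$. This sequence is either eventually constant or cofinal in $\alpha$.

Choose $0=i_0<i_1<\cdots$ below $\theta$ such that, for every $n\ge1$:

(i) $\alpha_{n-1}\trianglelefteq_i\alpha_n$ whenever $i_n\le i<\theta$;

(ii) $i_n>h_\alpha(\beta)$ for every $\beta\in\operatorname{nacc}(D_\alpha)$ with $\alpha_0\le\beta\le\alpha_n$.

Requirement (i) can be met by (c) and coherence below $\alpha$. Requirement (ii) concerns only finitely many $\beta$.

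For $i<\theta$, let
$$\gamma_i=\sup\{\alpha_n:i_n\le i\},\qquad B^i=\bigcup\{C^i_{\alpha_n}:i_n\le i\}.$$
By (i), the terms of this union form a chain under end-extension. Either $\gamma_i=\alpha$, or $\gamma_i=\alpha_n$ for some $n$ with $i_n\le i$. Define
$$C^i_\alpha=\begin{cases}B^i&\text{if }\gamma_i=\alpha,\\ B^i\cup\{\gamma_i\}\cup(D_\alpha\setminus\gamma_i)&\text{otherwise.}\end{cases}$$
This is a club in $\alpha$, and
$$\alpha_n\trianglelefteq_i\alpha\quad\text{whenever }i_n\le i.\tag{2}$$

Every accumulation point of $C^i_\alpha$ lies in $\operatorname{acc}(C^i_{\alpha_n})\cup\{\alpha_n\}$ for some $n$ with $i_n\le i$, so coherence is maintained. Clause (c) follows from (2) and the induction hypothesis. Taking $n=0$ in (2) gives (a), and also (b) for $\beta<\alpha_0$.

It remains to check (b) when $\beta\in\operatorname{nacc}(D_\alpha)\setminus\alpha_0$ and $i\le h_\alpha(\beta)$. By (ii), every $n\ge1$ with $i_n\le i$ has $\alpha_n<\beta$. Also $\alpha_0<\beta$, unless $\alpha_0=\beta=0$. Hence $\gamma_i\le\beta<\alpha$, so the supremum defining $\gamma_i$ is attained. Thus $\gamma_i<\beta$ or $\gamma_i=\beta=0$. In either case $\beta\in\operatorname{nacc}(C^i_\alpha)$. ∎

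## 4. From one hit to simultaneous hits

An *oracle* is a sequence $\vec f=\langle f_\beta:\beta\in\mathrm{Lim}\rangle$ of functions $f_\beta:{}^{<\omega}\beta\to\beta$. By the usual coding, $\diamondsuit(\kappa)$ gives an oracle such that $\{\beta:f_\beta\subseteq f\}$ is stationary for every $f:{}^{<\omega}\kappa\to\kappa$.

Given an oracle, a closed set $C$ and a function $f:{}^{<\omega}\kappa\to\kappa$, define the set of *hits*
$$H(C,f)=\{\beta\in\operatorname{nacc}(C)\cap\mathrm{Lim}:f_\beta\subseteq f\}.$$
For $\beta\in\operatorname{nacc}(C)\cap\mathrm{Lim}$, define
$$\operatorname{hist}(C,\beta)=\{\beta'\in\operatorname{nacc}(C)\cap\mathrm{Lim}\cap\beta:f_{\beta'}\subseteq f_\beta\}.$$
This depends only on $C\cap(\beta+1)$ and the oracle. A hit recognizes the earlier hits:
$$\beta\in H(C,f)\ \Longrightarrow\ \operatorname{hist}(C,\beta)=H(C,f)\cap\beta.\tag{3}$$
Related diamond bookkeeping along clubs appears in [3, 12].

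Call $H\subseteq\delta$ *thick in $\delta$* if $|H\setminus\epsilon|=|\delta|$ for every $\epsilon<\delta$.

Let $\vec C$ be a coherent sequence and $\vec f$ an oracle. The pair $(\vec C,\vec f)$ *guesses on $S$* if, for every $f$, there are stationarily many $\delta\in S$ such that $H(C_\delta,f)$ is cofinal in $\delta$. It *guesses thickly on $S$* if the same holds with "thick" in place of "cofinal".

**Proposition 4.1.** *Assume $\diamondsuit(\kappa)$ and $\boxtimes^-(E^\kappa_\theta)$, where $\theta<\kappa$ is infinite and regular. Let $S\subseteq\mathrm{Lim}\setminus E^\kappa_\theta$ be stationary.*

1. *Some pair guesses on $S$.*
2. *If every $\delta\in S$ satisfies $|\delta|=\theta$ or $\operatorname{cf}(|\delta|)\ne\theta$, then some pair guesses thickly on $S$.*

*Proof.* Fix an oracle $\vec f$ given by $\diamondsuit(\kappa)$, and a witness $\vec D$ to $\boxtimes^-(E^\kappa_\theta)$. For $\beta\in\operatorname{nacc}(D_\alpha)\cap\mathrm{Lim}$, let $h_\alpha(\beta)<\theta$ be the remainder in the ordinal division
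$$\operatorname{otp}(\operatorname{hist}(D_\alpha,\beta))=\theta\cdot\zeta+h_\alpha(\beta).$$
For other $\beta\in\operatorname{nacc}(D_\alpha)$, put $h_\alpha(\beta)=0$. These functions satisfy the hypothesis of Lemma 3.1. Let $\vec C^i$, for $i<\theta$, be the resulting sequences.

**Claim.** *For every $f$ there is a club $E$ such that, for each $\delta\in S\cap E$, some $H(C^i_\delta,f)$ is cofinal in $\delta$. Under the hypothesis of part 2, some $H(C^i_\delta,f)$ is thick in $\delta$.*

*Proof of the claim.* By the choice of $\vec D$ and $\vec f$, the set
$$\Gamma=\{\gamma\in E^\kappa_\theta:H(D_\gamma,f)\text{ is cofinal in }\gamma\}$$
is stationary. For $\gamma\in\Gamma$, the order type of $H(D_\gamma,f)$ has cofinality $\theta$, so it has the form $\theta\cdot\zeta$. By (3), for each $i<\theta$ there are cofinally many $\beta\in H(D_\gamma,f)$ with $h_\gamma(\beta)\ge i$. Lemma 3.1(b) therefore gives
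$$H(C^i_\gamma,f)\text{ is cofinal in }\gamma\quad\text{for all }\gamma\in\Gamma\text{ and all }i<\theta.\tag{4}$$

Since $\Gamma$ is unbounded, there is a club $E$ of ordinals $\delta>\theta$ such that $\Gamma\cap\delta$ is thick in $\delta$. For example, take the additively indecomposable $\delta>\theta$ with $\operatorname{otp}(\Gamma\cap\delta)=\delta$.

Fix $\delta\in S\cap E$, and put
$$H_i=H(C^i_\delta,f),\qquad \Gamma_i=\{\gamma\in\Gamma\cap\delta:\gamma\in\operatorname{acc}(C^j_\delta)\text{ whenever }i\le j<\theta\}.$$
The sets $\Gamma_i$ increase with $i$, and their union is $\Gamma\cap\delta$ by Lemma 3.1(c). By (4) and coherence,
$$\sup(H_i\cap\gamma)=\gamma\quad\text{for every }\gamma\in\Gamma_i.\tag{5}$$

We now use three times the fact that a nondecreasing map between limit ordinals of different cofinalities is bounded.

First, $\operatorname{cf}\delta\ne\theta$, so the ordinals $\sup\Gamma_i$ cannot all be below $\delta$. Thus some $\Gamma_i$ is cofinal in $\delta$, and so is $H_i$. The members of $\Gamma_i$ have cofinality $\theta$, so (5) also shows that every final segment of $H_i$ has size at least $\theta$. This proves the first assertion, and the second when $|\delta|=\theta$.

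Now suppose that $\operatorname{cf}(|\delta|)\ne\theta$. Then $|\delta|>\theta$. Fix $\epsilon<\delta$. If all the cardinals $|\Gamma_i\setminus\epsilon|$ were below $|\delta|$, they would be bounded by some cardinal $\mu<|\delta|$. Then $|(\Gamma\cap\delta)\setminus\epsilon|\le\mu\cdot\theta<|\delta|$, contrary to thickness. So there is a least $i(\epsilon)<\theta$ with $|\Gamma_{i(\epsilon)}\setminus\epsilon|=|\delta|$.

The map $\epsilon\mapsto i(\epsilon)$ is nondecreasing from $\delta$ to $\theta$, so it is bounded by some $i<\theta$. Then $\Gamma_i$ is thick in $\delta$. By (5), there is a member of $H_i$ between any two members of $\Gamma_i$. Hence $H_i$ is thick in $\delta$. This proves the claim.

Finally, we select a single index, as in Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$. For $i<\theta$, define an oracle $\vec f^{\,i}$ by
$$f^i_\beta(s)=f_\beta(\langle i\rangle^\frown s)\quad\text{for }\beta>\theta,$$
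and let $f^i_\beta$ be constantly $0$ for $\beta\le\theta$.

Suppose that no pair $(\vec C^i,\vec f^{\,i})$ guesses on $S$ (respectively, guesses thickly on $S$). For each $i$, choose a counterexample $g_i:{}^{<\omega}\kappa\to\kappa$ and a club $E_i$ such that the guessing of $g_i$ fails at every point of $S\cap E_i$. Choose $f$ with $f(\langle i\rangle^\frown s)=g_i(s)$ for all $i<\theta$ and all $s$.

By the claim, there are $\delta\in S\cap\bigcap_{j<\theta}E_j$ above $\theta$ and $i<\theta$ such that $H(C^i_\delta,f)$, computed with $\vec f$, is cofinal (respectively, thick) in $\delta$. Every $\beta>\theta$ in this set satisfies $f^i_\beta\subseteq g_i$. This contradicts $\delta\in S\cap E_i$. ∎

The next lemma lets a thick set of hits carry out every task indexed below $\delta$.

**Lemma 4.2.** *There are a function $b:[\kappa]^{<\kappa}\to\kappa$ and a club $E^*\subseteq\mathrm{Lim}$ such that, whenever $\delta\in E^*$, $H$ is thick in $\delta$ and $\xi<\delta$, cofinally many $\beta\in H$ satisfy $b(H\cap\beta)=\xi$.*

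*Proof.* Suppose first that $\kappa$ is a limit cardinal. Let $\pi:\kappa\to\kappa$ take each value cofinally often, and put $b(x)=\pi(\operatorname{otp}x)$. Let $E^*$ consist of the infinite cardinals $\delta<\kappa$ such that $\pi\restriction\delta$ takes each value below $\delta$ cofinally often. A thick subset of such a $\delta$ has order type $\delta$, so this works.

Now suppose that $\kappa=\lambda^+$, and let $E^*=\mathrm{Lim}\setminus\lambda$. Fix surjections $e_\eta:\lambda\to\eta+1$ for $\eta<\kappa$, and a map $\pi:\lambda\to\lambda\times\lambda$ that takes each value cofinally often.

Given $x$, write $\operatorname{otp}x=\lambda\cdot\zeta+\rho$ with $\rho<\lambda$, and let $\pi(\rho)=(\rho_0,\rho_1)$. If $\rho_0<\rho$, let $\eta$ be the element of $x$ in position $\lambda\cdot\zeta+\rho_0$, and put $b(x)=e_\eta(\rho_1)$. Otherwise put $b(x)=0$.

Let $H$ be thick in $\delta\in E^*$, and let $\xi<\delta$. Take any $\eta\in H$ above $\xi$, say in position $\lambda\cdot\zeta+\rho_0$ with $\rho_0<\lambda$. Choose $\rho_1$ with $e_\eta(\rho_1)=\xi$, and then $\rho>\rho_0$ with $\pi(\rho)=(\rho_0,\rho_1)$. Since $H$ has $\lambda$ elements above $\eta$, it has an element $\beta$ in position $\lambda\cdot\zeta+\rho$. Then $\beta>\eta$ and $b(H\cap\beta)=\xi$. ∎

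**Lemma 4.3.** *If some pair guesses on $S$, then $\boxtimes^-(S)$ holds. If some pair guesses thickly on $S$, then $\mathsf P(S)$ holds.*

*Proof.* Suppose that $(\vec C,\vec f)$ guesses on $S$. Into each gap $\langle\epsilon,\beta\rangle$ with $\beta\in\mathrm{Lim}$, insert $f_\beta(\langle\epsilon\rangle)$ if it exceeds $\epsilon$. Given a cofinal set $A$, choose $f$ with $f(\langle\epsilon\rangle)=\min(A\setminus(\epsilon+1))$. Every gap of $C_\delta$ whose right endpoint is in $H(C_\delta,f)$ receives a point of $A$. So the new sequence witnesses $\boxtimes^-(S)$.

Suppose now that the pair guesses thickly, and take $b$ and $E^*$ from Lemma 4.2. For a gap $\langle\epsilon,\beta\rangle$ of $C$ with $\beta\in\mathrm{Lim}$, write
$$b(\operatorname{hist}(C,\beta))=\omega\cdot i+n,\qquad n<\omega.$$
If $i<\beta$, define $\epsilon_0=\epsilon$ and $\epsilon_{m+1}=f_\beta(\langle i,\epsilon_m\rangle)$, and insert those of $\epsilon_1,\dots,\epsilon_n$ that exceed $\epsilon$. Insert nothing in other gaps. This is an insertion rule, so it gives a coherent sequence $\vec C^*$.

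Given cofinal sets $\langle A_i:i<\kappa\rangle$, choose $f$ with $f(\langle i,\epsilon\rangle)=\min(A_i\setminus(\epsilon+1))$. There are stationarily many $\delta\in S\cap E^*$ such that $\omega\cdot\delta=\delta$ and $H=H(C_\delta,f)$ is thick in $\delta$.

Fix such a $\delta$, and let $i<\delta$ and $n<\omega$. By (3) and Lemma 4.2, cofinally many gaps $\langle\epsilon,\beta\rangle$ of $C_\delta$ have $i<\beta$, $\beta\in H$ and $b(\operatorname{hist}(C_\delta,\beta))=\omega\cdot i+n$. For each of them, the next $n$ elements of $C^*_\delta$ after $\epsilon$ are the first $n$ elements of $A_i$ above $\epsilon$. Thus $\vec C^*$ witnesses $\mathsf P(S)$. ∎

## 5. Proofs of Theorems C and A

Assume that $\kappa\ge\aleph_2$ is regular and that $\diamondsuit(\kappa)$ and $\boxtimes^-(\kappa)$ hold.

**Step 1: $\boxtimes^-(E^\kappa_\theta)$ holds for every infinite regular $\theta<\kappa$.**

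Any witness $\vec C$ to $\boxtimes^-(\kappa)$ also witnesses $\boxtimes^-(E^\kappa_\omega)$. To see this, let $A$ be cofinal and $E$ a club. Thin out $A$ so that a point of $E$ lies between any two of its points. Choose $\alpha$ with $\operatorname{nacc}(C_\alpha)\cap A$ infinite, and let $\gamma$ be the supremum of the first $\omega$ elements of this set. Then $\gamma\in E\cap E^\kappa_\omega$ and $C_\gamma=C_\alpha\cap\gamma$, so $\sup(\operatorname{nacc}(C_\gamma)\cap A)=\gamma$.

Now Proposition 4.1(1), used with $\theta=\omega$, and Lemma 4.3 give $\boxtimes^-(S)$ for every stationary set $S$ of ordinals of uncountable cofinality.

**Step 2: $\mathsf P(S)$ holds for every stationary $S\subseteq\kappa$.**

We may assume that $S\subseteq\mathrm{Lim}\setminus\omega_1$. For $\delta\in S$, choose $\theta_\delta$ as follows.

- If $\kappa=\aleph_2$, take $\theta_\delta\in\{\aleph_0,\aleph_1\}\setminus\{\operatorname{cf}\delta\}$.
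- If $\kappa>\aleph_2$, take $\theta_\delta\in\{\aleph_0,\aleph_1,\aleph_2\}\setminus\{\operatorname{cf}\delta,\operatorname{cf}(|\delta|)\}$.

In both cases $\theta_\delta<\kappa$, $\theta_\delta\neq\operatorname{cf}\delta$, and either $|\delta|=\theta_\delta$ or $\operatorname{cf}(|\delta|)\ne\theta_\delta$. Shrink $S$ to a stationary set on which $\theta_\delta$ is constant. Step 1, Proposition 4.1(2) and Lemma 4.3 give $\mathsf P(S)$.

**Step 3: the tree.**

That $\mathsf P(\kappa)$ and $\diamondsuit(\kappa)$ yield a uniformly coherent Souslin tree is due to Brodsky and Rinot ([1], [2, Theorem 6.35]). We include a proof for completeness.

Let $\vec C$ witness $\mathsf P(\kappa)$. By $\diamondsuit(\kappa)$, fix $a_\beta\in[\beta]^{<\omega}$ and $X_\beta\subseteq\beta\times[\beta]^{<\omega}$, for $\beta<\kappa$, with the following property. For all $a\in[\kappa]^{<\omega}$ and $X\subseteq\kappa\times[\kappa]^{<\omega}$, stationarily many $\beta$ satisfy $a_\beta=a$ and $X_\beta=X\cap(\beta\times[\beta]^{<\omega})$.

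For $t:\alpha\to2$ and a finite set $a$, let $t+a$ be the result of flipping the values of $t$ on $a\cap\alpha$. We construct $t_\alpha:\alpha\to2$ so that $t_\alpha\restriction\beta$ differs finitely from $t_\beta$ whenever $\beta<\alpha$. Put
$$T_\alpha=\{t_\alpha+a:a\in[\alpha]^{<\omega}\},\qquad T_{<\alpha}=\bigcup_{\beta<\alpha}T_\beta,\qquad Y_\alpha=\{t_\xi+c:(\xi,c)\in X_\alpha\}.$$

Once $t_\beta$ is defined, every $u\in T_{<\beta}$ has an extension in $T_\beta$. Fix one such extension $v=\operatorname{ext}(u,\beta)$, chosen if possible so that $v+a_\beta$ extends a member of $Y_\beta$.

Let $t_0=\emptyset$ and $t_{\alpha+1}=t_\alpha{}^\frown\langle0\rangle$. For $\alpha\in\mathrm{Lim}$, define an increasing sequence of nodes $u_\beta\in T_\beta$, for $\beta\in C_\alpha$, as follows.

- Start with $u_{\min C_\alpha}=t_{\min C_\alpha}$.
- At a gap $\langle\epsilon,\beta\rangle$, let $u_\beta=\operatorname{ext}(u_\epsilon,\beta)$.
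- At $\gamma\in\operatorname{acc}(C_\alpha)$, take the union of the earlier nodes. Since $C_\alpha\cap\gamma=C_\gamma$, this union is $t_\gamma$, which lies in $T_\gamma$.

Let $t_\alpha=\bigcup_{\beta\in C_\alpha}u_\beta$. The finite-difference requirement is preserved. So $T=\bigcup_{\alpha<\kappa}T_\alpha$ is a uniformly coherent tree of height $\kappa$ with levels of size less than $\kappa$.

Let $Y\subseteq T$ be a maximal antichain. For club many $\beta$, the set $Y\cap T_{<\beta}$ is a maximal antichain of $T_{<\beta}$. Guessing $X=\{(\xi,c):t_\xi+c\in Y\}$, we see that for each finite $a\subseteq\kappa$ the set
$$A_a=\{\beta:a_\beta=a,\text{ and }Y_\beta=Y\cap T_{<\beta}\text{ is a maximal antichain of }T_{<\beta}\}$$
is stationary. Enumerate $[\kappa]^{<\omega}$ in type $\kappa$. For club many $\delta$, every member of $[\delta]^{<\omega}$ has index below $\delta$. So $\mathsf P(\kappa)$ gives $\delta\in\mathrm{Lim}$ such that $\operatorname{nacc}(C_\delta)\cap A_a$ is cofinal in $\delta$ for every $a\in[\delta]^{<\omega}$.

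Consider a node $t_\delta+a$ of $T_\delta$, where $a\in[\delta]^{<\omega}$. Choose a gap $\langle\epsilon,\beta\rangle$ of $C_\delta$ with $\beta\in A_a$, and put $u=t_\delta\restriction\epsilon$. The node $u+a$ is comparable with some $y\in Y_\beta$. Extend $(u+a)\cup y$ to $w\in T_\beta$. Then $v=w+a$ extends $u$, and $v+a_\beta=w$ extends $y$. By the choice of $\operatorname{ext}(u,\beta)=t_\delta\restriction\beta$, the node $t_\delta+a$ therefore extends a member of $Y_\beta$.

Thus every node of $T_\delta$ properly extends a member of $Y$. Hence $Y\subseteq T_{<\delta}$ and $|Y|<\kappa$. Every node of $T$ has two immediate successors, so a chain of size $\kappa$ would give an antichain of size $\kappa$. Therefore $T$ is $\kappa$-Souslin. This proves Theorem C. ∎

*Proof of Theorem A.* Let $\kappa=\lambda^+$. Apply Theorem B to a $\square(\kappa)$-sequence and $S=E^\kappa_\nu$, where $\nu\in\{\aleph_0,\aleph_1\}\setminus\{\operatorname{cf}\lambda\}$. The resulting system has one club at each level, so it witnesses $\boxtimes^-(\kappa)$. By Fact 1, $\diamondsuit(\kappa)$ holds. Now apply Theorem C. ∎

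**Remarks.** A witness to $\boxtimes^-(\kappa)$ has no thread $C$, as one sees by taking $A=\operatorname{acc}(C)$. So for uncountable $\lambda$ with $2^\lambda=\lambda^+$, and any stationary $S\subseteq\lambda^+$, the principles $\square(\lambda^+)$, $\boxtimes^-(S)$ and $\mathsf P(S)$ are equivalent.

Lemma 2.2 uses that $\kappa$ is a successor cardinal. We do not settle whether $\square(\kappa)$ and $\diamondsuit(\kappa)$ imply $\boxtimes^-(\kappa)$ for inaccessible $\kappa$.
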